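\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\ED}{ED}
\DeclareMathOperator{\HD}{HD}
\DeclareMathOperator{\Ex}{\mathbb E}
\newcommand{\co}[2]{[#1\,.\,.\,#2)}
\newcommand{\cc}[2]{[#1\,.\,.\,#2]}
\newcommand{\Test}{\textnormal{\textsc{Test}}}
\newcommand{\Scan}{\textnormal{\textsc{Scan}}}
\newcommand{\Close}{\textnormal{\textsc{Close}}}
\newcommand{\Far}{\textnormal{\textsc{Far}}}

\title{Simpler Sublinear-Time Edit Distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The \emph{$(k,K)$-gap edit distance} problem asks us to tell pairs of strings at edit distance at most $k$ from pairs at distance more than $K$. Bringmann, Cassis, Fischer and Kociumaka [SODA~'24] solved it in time $O(n/K+kK)\cdot\Delta^3\cdot(\log n)^{O(\log_\Delta n)}$ for gap $K/k\ge(\log n)^{c\log_\Delta n}$, where $2\le\Delta\le n$ is a parameter. Their proof nests two recursive algorithms, develops a theory of block periodicity, and calls a dynamic edit distance algorithm as a subroutine.

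We give a short, self-contained proof of their theorem. It has a single recursion, whose work is limited by explicit budgets, and a single lemma about strings. The proof also gives a better bound: $kK$ drops to $k^2$, and $\Delta^3$ drops to $\Delta$.
\end{abstract}

\section{Introduction}
The \emph{edit distance} $\ED(X,Y)$ counts the insertions, deletions and substitutions needed to turn a string $X$ into a string $Y$. For strings of length $n$, the Landau--Vishkin algorithm~\cite{LV88} decides whether $\ED(X,Y)\le k$ in time $O(n+k^2)$. Remarkably, allowing a subpolynomial approximation factor reduces this to $\widehat O(n/k+k^2)$, so that most of the input may go unread~\cite{BCFK24}.\footnote{In the introduction, $\widehat O(\cdot)$ hides factors $n^{o(1)}$.} The purpose of this paper is to show that this result has an elementary proof.

\subsection{Previous Work}
Sublinear-time algorithms address the \emph{$(k,K)$-gap} problem of distinguishing $\ED(X,Y)\le k$ from $\ED(X,Y)>K$. Its study goes back to Batu et al.~\cite{BEK03}, and much of the later work concerns polynomial gaps $K/k$; see for instance~\cite{GKS19,KS20,GKKS22}. Bringmann, Cassis, Fischer and Nakos~\cite{BCFN22a} reached subpolynomial gaps in time $\widehat O(n/k+k^4)$ by pruning the recursion of Andoni, Krauthgamer and Onak~\cite{AKO10}. Bringmann, Cassis, Fischer and Kociumaka~\cite{BCFK24} then lowered $k^4$ to $k^2$. We refer to their main theorem, quoted in the abstract, as the \emph{BCFK theorem}.

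The only proof of this theorem that we know of has three layers. The outer layer cuts the strings at randomly chosen aperiodic fragments, called breaks, and handles the pieces by two mutually recursive procedures. The middle layer solves instances of small block periodicity, using the tree distance, the Precision Sampling Lemma and two property testers. The inner layer estimates the edit distances of periodic strings under many shifts, using the dynamic algorithm of Kociumaka, Mukherjee and Saha~\cite{KMS23}. This leads us to ask:
\begin{center}
\emph{Question: Does the BCFK theorem have a direct proof?}
\end{center}

\subsection{Our Results}
We answer this question by proving the following statement. As $k\le K$, it implies the BCFK theorem for all choices of the parameters.

\begin{theorem}[Main Theorem]\label{thm:main}
There is a constant $c>0$ with the following property. For every $2\le\Delta\le n$ and all $k,K$ with $K/k\ge(\log n)^{c\log_\Delta n}$, the $(k,K)$-gap edit distance problem can be solved with probability at least $2/3$ in time
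\[
O(n/K+k^2)\cdot\Delta\cdot(\log n)^{O(\log_\Delta n)}.
\]
\end{theorem}

For polynomial gaps, \cite{BCFK24} obtains time $\widehat O(n/K+\sqrt{nk}+k^2)$. Our bound removes the middle term.

\begin{corollary}[Polynomial Gap]\label{cor:poly}
If $K>k^{1+\varepsilon}$ for a constant $\varepsilon>0$, then the $(k,K)$-gap edit distance problem can be solved in time $(n/K+k^2)\cdot n^{o(1)}$.
\end{corollary}

The only outside results used for Theorem~\ref{thm:main} are linear-time pattern matching, the periodicity lemma, and the inequalities of Markov and Hoeffding.

\subsection{Technical Overview}
Following~\cite{AKO10}, we recursively cut $X$ into $b$ blocks. A recursive call receives a block, a shift $s$ and a tolerance $W$, and tries to certify that the block is within $O(W)$ edits of the corresponding fragment of $Y$, shifted by $s$. It first runs a \emph{Matching Test}, which settles the matter if the block occurs exactly in $Y$ at a shift near $s$. Apart from reading random samples, this test takes time $\widehat O(k)$. It therefore suffices to bound the number of calls by $\widehat O(k)$.

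\paragraph{Ingredient 1: Random Tolerances}
Suppose that the sub-blocks have distances $d_1,\dots,d_b$. Give the $j$-th one the tolerance $u_jW$, where $u_j$ is exponentially distributed. Then all sub-blocks meet their tolerances with probability $\exp(-\sum_j d_j/W)$. A polylogarithmic number of repetitions thus reveals the sum from yes/no answers alone. Moreover, a sub-block with tolerance about $W/2^i$ needs to be tested at only about $2^i$ evenly spaced shifts.

\paragraph{Ingredient 2: Budgets}
An optimal alignment makes edits in at most $k$ blocks per level, so there is little to do at the \emph{right} shifts. The difficulty lies in the \emph{wrong} shifts, where the recursion may run for a long time. We do not analyze them at all. Instead, each call gets a budget $B$ and is only required to succeed if the alignment makes at most $B$ edits in its block.

A sub-block has tolerance about $W/2^i$ with probability $O(2^{-i})$. These sub-blocks therefore contain only $O(B/2^i)$ edits in expectation. At each of the about $2^i$ shifts, we let them share a budget of about $B/2^i$, and we give up when it is spent. The two factors cancel. Hence the total budget grows by only a polylogarithmic factor per level, whatever the strings look like.

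\paragraph{Relation to Earlier Techniques}
The block hierarchy and precision sampling are due to~\cite{AKO10}, and the invariant of our Lemma~\ref{lem:complete} mirrors their bound on the tree distance. Precision sampling with exponential variables is due to Andoni~\cite{And17}. Precision trees with shifts rounded to a grid appear in~\cite{BCFN22b}, and~\cite{KMS23} combines sparse sets of shifts with pruning. Our Matching Test is a variant of the one in~\cite{BCFN22a} that reports all shifts; its binary search comes from~\cite{GKS19,KS20}. Distributing work among subproblems by doubling is also used in~\cite{BCFK24}. What we add is the budget of about $B/2^i$ per shift, which makes breaks, block periodicity and the dynamic algorithm unnecessary.

\subsection{Open Questions}
We do not resolve the two questions of~\cite{BCFK24}: time $\widehat O(n/k+\sqrt n)$ for subpolynomial gaps, and time $\widehat O(n/k+\mathrm{poly}(k))$ for constant gaps. Regarding the first, our $k^2$ term arises from $\widehat O(k)$ calls that cost $\widehat O(k)$ each. Can a call be made cheaper?

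\subsection{Outline}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:main} presents the algorithm and proves Theorem~\ref{thm:main} and Corollary~\ref{cor:poly}. Section~\ref{sec:match} implements the Matching Test.

\section{Preliminaries}\label{sec:prelim}
Logarithms are to base $2$. We write $\co ij=\{i,\dots,j-1\}$ and $\cc ij=\{i,\dots,j\}$, and $I+t$ denotes the interval $I$ translated by $t$.

\paragraph{Strings}
Strings are indexed from $0$, and $X[I]$ is the fragment of $X$ on the interval $I$. Positions outside a string hold a dummy symbol, so $X[I]$ always has length $|I|$. An integer $p\ge1$ is a \emph{period} of $U$ if $U[x]=U[x+p]$ for all $x\in\co0{|U|-p}$. The periodicity lemma~\cite{FW65} says that if $p$ and $q$ are periods of $U$ with $p+q\le|U|$, then so is $\gcd(p,q)$. The smallest period of a string, and all occurrences of a pattern in a text, can be found in linear time~\cite{KMP77}.

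\paragraph{Hamming and Edit Distances}
For strings of equal length, $\HD$ is the number of mismatching positions; it is an upper bound on $\ED$. In the gap problem we are given strings $X,Y$ of length at most $n$, and must answer \Close{} if $\ED(X,Y)\le k$ and \Far{} if $\ED(X,Y)>K$. We assume $k\ge1$. (For $k=0$, compare the lengths and $O(1+n/K)$ random positions.)

For an interval $I$ and an integer \emph{shift} $t$, let $D_I(t)=\ED(X[I],Y[I+t])$. Moving a fragment by one position takes at most two edits, and edit distance is subadditive under concatenation. So, for any partition of $I$ into intervals $I_1,\dots,I_b$,
\begin{equation}\label{eq:basic}
D_I(s)\le D_I(t)+2|s-t| \qquad\text{and}\qquad D_I(t)\le\sum_{j} D_{I_j}(t).
\end{equation}

\paragraph{Machine Model}
We use the word RAM with constant-time access to the characters of $X$ and $Y$.

\section{Simpler Algorithm}\label{sec:main}
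The algorithm reads the strings only through the following subroutine, which we prove in Section~\ref{sec:match}.

\begin{lemma}[Matching Test]\label{lem:match}
Given an interval $I$ and parameters $W>0$ and $\lambda\ge1$, one can compute in time $O(\lambda|I|/W+k\log(2|I|))$ a set $M\subseteq\cc{-k}k$ such that:
\begin{enumerate}
\item $M$ contains every $t\in\cc{-k}k$ with $X[I]=Y[I+t]$.
\item With probability at least $1-2e^{-\lambda}$, every $t\in M$ satisfies $\HD(X[I],Y[I+t])\le W$.
\end{enumerate}
\end{lemma}

Let $2\le b\le n$ be an integer, to be chosen in Section~\ref{sec:thm}, and set
\[
h=\lceil\log_b n\rceil,\qquad L=100\lceil\log n\rceil,\qquad \delta=1/L,\qquad R=L^4.
\]
Assume that $15bhk\le K\le n$. We implicitly pad both strings to length $b^h\le bn$ with a new symbol. This at most doubles their distance, because their lengths differ by at most $\ED(X,Y)$. It cannot decrease the distance, because the new symbol can be erased throughout any edit sequence. After doubling $k$, we may thus assume
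\begin{equation}\label{eq:gap}
|X|=|Y|=b^h \qquad\text{and}\qquad (1+2bh)\,k\le K/3.
\end{equation}

\subsection{The Precision Tree}
A \emph{precision} is a random number $u$ obtained by rounding an exponential variable of mean $1$ up to a positive multiple of $\delta/b$. For independent precisions $u_1,\dots,u_b$ and numbers $a_1,\dots,a_b\ge0$ with sum $a$, we therefore have
\begin{equation}\label{eq:exp}
e^{-a}\le\Pr[\,u_j\ge a_j\text{ for all }j\,]\le e^{\delta-a}.
\end{equation}
The \emph{class} of $u$ is the least integer $i\ge0$ with $2^{-i}\le u$. Since $u\ge\delta/b$, we have $2^i\le2bL$, and hence $i\in\co0L$. Class $i\ge1$ requires $u<2^{1-i}$, so every class $i$ has probability at most $2^{1-i}$. It follows that
\begin{equation}\label{eq:class}
\Ex[1/u]\le\Ex[2^i]\le2L.
\end{equation}

\begin{definition}[Precision Tree]
Every node $v$ has an interval $I_v$ and a \emph{tolerance} $W_v$. The root has height $h$, interval $\co0{b^h}$ and tolerance $K/3$. For a node $v$ of positive height, cut $I_v$ into $b$ equal \emph{blocks} $I_1,\dots,I_b$. For every \emph{round} $r\in\cc1R$ and every $j\in\cc1b$, draw an independent precision $u_{r,j}$, and give $v$ a child $v_{r,j}$ with interval $I_j$ and tolerance $u_{r,j}W_v$. The class of this child is the class $i_{r,j}$ of $u_{r,j}$.

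Every node also stores the set $M_v$ returned by the Matching Test for $I_v$, $W_v$ and $\lambda=L^2$.
\end{definition}

In the analysis, the whole tree is drawn in advance. The algorithm generates each precision and each set $M_v$ when it is first needed, and stores it for later calls.

Fix an internal node $v$ and condition on $W_v$. The $R$ vectors $(u_{r,1},\dots,u_{r,b})$ are independent and identically distributed. We call a property of such vectors \emph{well sampled} at $v$ if the fraction of rounds having it is within $\delta$ of its probability. By Hoeffding's inequality, this fails with probability at most $2e^{-2R\delta^2}\le2e^{-L^2}$. The tree has at most $2(Rb)^h\le2n^2L^{4h}$ nodes, and $h,\log n\le L/100$. A union bound gives:
\begin{quote}
$(\star)$\quad Specify at most $2k+1\le n$ properties for each internal node $v$, depending only on the input, $I_v$ and $W_v$. With probability at least $0.99$, all of them are well sampled and all sets $M_v$ satisfy item~2 of Lemma~\ref{lem:match}.
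\end{quote}

\subsection{Algorithm}
At a node $v$, let $[t]_i$ be the shift $t$ rounded down to a multiple of $\lceil\delta W_v/2^i\rceil$. Every child $w$ of class $i$ satisfies
\begin{equation}\label{eq:round}
\bigl|t-[t]_i\bigr|\le\delta W_v/2^i\le\delta W_w.
\end{equation}
We run $\Test(\mathrm{root},0,k)$ from Algorithm~\ref{alg:main} and answer \Close{} if and only if it accepts. The third argument of \Test{} is its \emph{budget}.

\begin{algorithm}[ht]
\caption{}\label{alg:main}
\begin{algorithmic}[1]
\Procedure{Test}{$v,s,B$}
  \State $J\gets\{t\in\cc{-k}k : 2|s-t|\le W_v\}$
  \State \textbf{if} $J\cap M_v\ne\emptyset$ or $|I_v|\le W_v$ \textbf{then accept}\label{l:base}
  \State \textbf{if} $B=0$ or $v$ is a leaf \textbf{then reject}\label{l:reject}
  \For{each $r\in\cc1R$, each $i\in\co0L$ and each distinct $s'\in\{[t]_i:t\in J\}$}
    \State $S(r,i,s')\gets\Scan\bigl(\{v_{r,j}:i_{r,j}=i\},\ s',\ 8L^2B/2^i\bigr)$
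  \EndFor
  \For{each $t\in J$}
    \State Say that round $r$ \emph{supports} $t$ if $S(r,i,[t]_i)$ is true for all $i$
    \State Let $f$ be the fraction of rounds that support $t$
    \State \textbf{if} $f\ge\exp(2|s-t|/W_v-1)-5\delta$ \textbf{then accept}\label{l:vote}
  \EndFor
  \State \textbf{reject}
\EndProcedure
\Statex
\Procedure{Scan}{$G,s',Q$}
  \For{each node $w\in G$}
    \For{$B'=0,1,2,4,8,\dots$}
      \State \textbf{if} $B'>Q$ \textbf{then return} false
      \State $Q\gets Q-B'$
      \State \textbf{if} $\Test(w,s',B')$ accepts \textbf{then} leave the inner loop
    \EndFor
  \EndFor
  \State \Return true
\EndProcedure
\end{algorithmic}
\end{algorithm}

\paragraph{Correctness}
We first show that an accepting call certifies a small distance. Budgets play no role here.

\begin{lemma}[Soundness]\label{lem:sound}
Let $\beta_\ell=2e^{30\delta\ell}$. With probability at least $0.99$, whenever $\Test(v,s,B)$ accepts at a node of height $\ell$, we have $D_{I_v}(s)\le\beta_\ell W_v$.
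\end{lemma}
\begin{proof}
For an internal node $v$ of height $\ell$ and a shift $t\in\cc{-k}k$, put
\[
a_j=\frac{D_{I_j}(t)}{(1+\delta)\beta_{\ell-1}W_v},\qquad a=\sum_ja_j.
\]
Apply $(\star)$ to the properties ``$u_{r,j}\ge a_j$ for all $j$'', and assume that its event holds.

We use induction on $\ell$. If the call accepts in Line~\ref{l:base}, then $D_{I_v}(s)\le2W_v$, either by~\eqref{eq:basic} or because $D_{I_v}(s)\le|I_v|$. This includes the case of leaves. Otherwise, the call accepts in Line~\ref{l:vote} for some $t\in J$. Let $x=2|s-t|/W_v\in[0,1]$. In a round $r$ that supports $t$, every child $w=v_{r,j}$ has accepted the shift $[t]_i$, where $i$ is its class. By induction, \eqref{eq:basic} and~\eqref{eq:round},
\[
D_{I_j}(t)\le(\beta_{\ell-1}+2\delta)W_w\le(1+\delta)\beta_{\ell-1}u_{r,j}W_v.
\]
That is, $u_{r,j}\ge a_j$ for all $j$. By~\eqref{eq:exp} and $(\star)$, at most a fraction $e^{\delta-a}+\delta$ of the rounds have this property. Comparing with Line~\ref{l:vote}, and using $e^{x-1}\ge1/e$ and $\delta\le0.01$, we get
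\begin{equation}\label{eq:slack}
e^{\delta-a}\ge e^{x-1}-6\delta\ge e^{x-1}(1-20\delta)\ge e^{x-1-25\delta}.
\end{equation}
Thus $x+a\le1+26\delta$. Now~\eqref{eq:basic} gives
\[
D_{I_v}(s)\le xW_v+(1+\delta)\beta_{\ell-1}aW_v\le(1+\delta)(1+26\delta)\beta_{\ell-1}W_v\le\beta_\ell W_v.\qedhere
\]
\end{proof}

For the converse, suppose that $\ED(X,Y)\le k$ and fix an optimal alignment. It yields positions $0=A(0)\le\dots\le A(b^h)=b^h$ such that the costs $\ED(X[z],Y\co{A(z)}{A(z+1)})$ of the positions $z$ add up to $\ED(X,Y)$. For an interval $I$ starting at $z$, let $c_I$ be the total cost of its positions and let $t_I=A(z)-z$. From one position to the next, $A(z)-z$ changes by at most the cost of $z$. Consequently,
\begin{equation}\label{eq:align}
|t_I|\le k,\qquad |t_{I'}-t_I|\le c_I\ \text{ for }I'\subseteq I,\qquad X[I]=Y[I+t_I]\ \text{ if }c_I=0.
\end{equation}

\begin{lemma}[Completeness]\label{lem:complete}
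Suppose that $\ED(X,Y)\le k$, and let $\alpha_\ell=1+2b\ell$. With probability at least $0.99$, every call $\Test(v,s,B)$ at a node of height $\ell$ accepts, provided that
\[
B\ge c_{I_v}\qquad\text{and}\qquad 2|s-t_{I_v}|+\alpha_\ell\,c_{I_v}\le W_v.
\]
\end{lemma}
\begin{proof}
For a node $v$, write $c=c_{I_v}$ and $t=t_{I_v}$. If $v$ is internal, write $c_j,t_j$ for the corresponding values of its blocks, so that $\sum_jc_j=c$, and put
\[
a_j=\frac{2c+\alpha_{\ell-1}c_j}{(1-2\delta)W_v},\qquad a=\sum_ja_j=\frac{\alpha_\ell\,c}{(1-2\delta)W_v}.
\]
Call a round $r$ \emph{good} if
\[
\text{(i)}\ \ u_{r,j}\ge a_j\text{ for all }j,\qquad\text{and}\qquad\text{(ii)}\ \ \sum_j2^{i_{r,j}}c_j\le2L^2c.
\]
By~\eqref{eq:class} and Markov's inequality, (ii) fails with probability at most $\delta$. By~\eqref{eq:exp}, a round is therefore good with probability at least $e^{-a}-\delta$. By $(\star)$, we may assume that at every internal node at least a fraction $e^{-a}-2\delta$ of the rounds are good.

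We use induction on $\ell$. The hypothesis and~\eqref{eq:align} give $t\in J$. If $c=0$, then $t\in M_v$. If $c\ge1$ and $v$ is a leaf, then $W_v\ge1=|I_v|$. In both cases Line~\ref{l:base} accepts. Otherwise $v$ is internal and $B\ge1$, so Line~\ref{l:reject} does not reject.

We claim that every good round $r$ supports $t$. Let $w=v_{r,j}$ have class $i$. By~\eqref{eq:round}, \eqref{eq:align} and~(i),
\[
2\bigl|[t]_i-t_j\bigr|+\alpha_{\ell-1}c_j\le2\delta W_w+2c+\alpha_{\ell-1}c_j\le W_w.
\]
By induction, $\Test(w,[t]_i,B')$ accepts whenever $B'\ge c_j$. Doubling thus spends a total budget of at most $4c_j$ on $w$, and in particular nothing if $c_j=0$. By~(ii), these amounts sum to at most $8L^2c/2^i\le8L^2B/2^i$ over the children of class $i$ in round $r$. Hence the scan at shift $[t]_i$ returns true for every $i$, as claimed.

Finally, let $x=2|s-t|/W_v$. The hypothesis gives $a\le(1-x)/(1-2\delta)\le1-x+3\delta$. The fraction of rounds supporting $t$ is therefore at least $e^{x-1-3\delta}-2\delta\ge e^{x-1}-5\delta$, and the call accepts.
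\end{proof}

\paragraph{Running Time Analysis}
The next bound holds for all inputs, regardless of their distance.

\begin{lemma}[Running Time]\label{lem:time}
The call $\Test(\mathrm{root},0,k)$ takes expected time $(n/K+k^2)\cdot b^2L^{9h+O(1)}$.
\end{lemma}
\begin{proof}
The set $J$ has diameter at most $W_v$, so it yields at most $2^iL+2\le2^{i+1}L$ distinct values $[t]_i$. The budgets that a call with budget $B$ passes to its direct subcalls thus add up to at most
\[
R\sum_{i=0}^{L-1}2^{i+1}L\cdot\frac{8L^2B}{2^i}=16L^8B\le L^9B.
\]
Hence the budgets at depth $d$ add up to at most $kL^{9d}$. Budgets are integers, so at most $2kL^{9h}$ calls have a positive budget. In such a call, each of the $Rb$ children takes part in at most $2^{i+1}L\le4bL^2$ scans, and each scan calls it at most once with budget $0$. Calls with budget $0$ do not recurse. In total, there are at most $kb^2L^{9h+O(1)}$ calls.

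Excluding subcalls and Matching Tests, a call takes time $kL^{O(1)}$, plus $b^2L^{O(1)}$ if its budget is positive. Each call triggers at most one Matching Test, of cost $O(kL+L^2|I_v|/W_v)$, and no node is tested twice. It remains to bound the sum of $|I_v|/W_v$ over \emph{all} nodes of the tree. The root contributes at most $3bn/K$. By~\eqref{eq:class}, the expected contribution grows by a factor of at most $2LR\le L^9$ from each level to the next. The expected sum is therefore at most $6bL^{9h}\cdot n/K$.
\end{proof}

Exact real arithmetic is not needed. In time $L^{O(1)}$ we can sample a precision up to total variation distance $e^{-L^2}$, which adds at most $0.01$ to the error probability over the whole tree. The tolerances are then rationals of $L^{O(1)}$ bits. The threshold in Line~\ref{l:vote} may be rounded down by up to $\delta$, since the last two inequalities of~\eqref{eq:slack} also hold with $7\delta$ in place of $6\delta$.

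\subsection{Main Theorem}\label{sec:thm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume $n\ge4$. If $K\ge n$, we answer \Close{}. Otherwise, let $b=\lceil L^{9\log_\Delta n}\rceil$. Since $L\le(\log n)^{O(1)}$ and $\log_\Delta n\ge1$, we have
\[
b,\,h,\,L\le(\log n)^{O(\log_\Delta n)}\qquad\text{and}\qquad L^{9h}\le L^9\cdot L^{9\log_bn}\le L^9\Delta.
\]
For a large enough constant $c$, the assumption on $K/k$ implies $15bhk\le K\le n$. So the setup of this section applies, and the bound of Lemma~\ref{lem:time} is the one claimed in the theorem. To make it a worst-case bound, we abort after ten times as many steps. This adds at most $0.1$ to the error probability.

If $\ED(X,Y)\le k$, then the root interval $I$ has $t_I=0$ and $c_I\le k$. By~\eqref{eq:gap} and Lemma~\ref{lem:complete}, the root call accepts with probability at least $0.99$. If $\ED(X,Y)>K$, then it rejects with probability at least $0.99$ by Lemma~\ref{lem:sound}, because $\beta_hW_{\mathrm{root}}\le2e^{0.3}K/3<K$. The total error probability is below $1/3$.
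\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:poly}]
Let $\Delta=2^{\sqrt{\log n}}$ and $g=(\log n)^{c\log_\Delta n}=n^{o(1)}$. If $K/k\ge g$, apply Theorem~\ref{thm:main}. Otherwise $k^\varepsilon<K/k<g$, so both $k$ and $K$ are $n^{o(1)}$. The textbook dynamic program, restricted to $2k+1$ diagonals, then takes time $O(nk)\le n^{1+o(1)}/K$.
\end{proof}

\section{The Matching Test}\label{sec:match}
A single candidate shift can be checked by sampling. If several shifts match a long prefix, then that prefix is periodic. Either the period persists almost everywhere, in which case all candidates are nearly matches, or a place where it ends rules out all candidates but one.

\begin{proof}[Proof of Lemma~\ref{lem:match}]
Re-index both strings so that $I=\co0m$, and start with $M=\cc{-k}k$. To \emph{filter} by a window $I'\subseteq I$ of length $O(k)$ means to remove from $M$ every $t$ with $X[I']\ne Y[I'+t]$. This takes time $O(k)$ by pattern matching. We only ever remove shifts that have an actual mismatch, so item~1 holds.

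If $m\le4k$, filter by $I$ and return $M$. Otherwise, filter by the first $4k$ positions and by the last $4k$ positions of $I$. Let $q=\lceil2\lambda m/W\rceil$.

\paragraph{At Most One Candidate}
If $M$ is empty, return it. If $M=\{t\}$, compare $X[x]$ with $Y[x+t]$ at $q$ random positions $x\in I$, remove $t$ if a mismatch appears, and return $M$. A shift with more than $W$ mismatches survives with probability at most $e^{-\lambda}$.

\paragraph{Several Candidates}
Let $t_0=\min M$ and $Y'[x]=Y[x+t_0]$, and write each candidate as $t_0+d$ with $d\in\cc0{2k}$. The prefix $U=X\co0{4k}$ occurs in $Y'$ at positions $0$ and $d$, so every such $d>0$ is a period of $U$. By the periodicity lemma, the smallest period $p$ of $U$ divides every $d$. Hence the infinite string $Z[x]=U[x\bmod p]$ satisfies $Z[x+d]=Z[x]$.

Call $x\in I$ \emph{regular} if $X[x]=Y'[x]=Z[x]$. The first $4k$ positions are regular. Sample $q$ random positions of $I$ and distinguish two cases.

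\medskip\noindent
\emph{Case 1: All samples are regular.} Return $M$. If more than $W/2$ positions are irregular, then this case occurs with probability at most $e^{-\lambda}$. So suppose that at most $W/2$ are. Because of the second filter, a mismatch $X[x]\ne Y'[x+d]$ of a candidate has $x<m-4k$, and thus $x+d\in I$. As $Z[x]=Z[x+d]$, one of $x$ and $x+d$ is irregular. Each candidate therefore has at most $W$ mismatches.

\medskip\noindent
\emph{Case 2: Some sample $x$ is irregular.} We first find an irregular position preceded by $2k$ regular ones. Starting with $z=2k$, we maintain that $z\le x$, that $x$ is irregular, and that all of $\co{z-2k}z$ is regular. While $z<x$, let $y=\lceil(z+x)/2\rceil$ and inspect $\co{y-2k}y$. If all these positions are regular, set $z=y$. Otherwise, set $x$ to an irregular one, which necessarily lies in $\co zy$. Each step at least halves $x-z$, so we reach $z=x$ in time $O(k\log m)$.

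Now filter by $\cc{x-2k}x$, and let $t_0+d$ be a surviving candidate. Then $Y'$ agrees with $Z$ on $\co{x-2k+d}{x+d}\supseteq\co x{x+d}$, and $Y'[x+d]=X[x]$. If we had $X[x]=Z[x]$, then $Y'$ would agree with $Z$ on all of $\cc x{x+d}$, making $x$ regular. So $X[x]\ne Z[x]$, and $x+d$ is the first position from $x$ onwards at which $Y'$ differs from $Z$. This determines $d$. At most one candidate survives, and we finish as above.

\medskip
The two sampling steps err with total probability at most $2e^{-\lambda}$, which gives item~2. The running time is $O(q+k\log(2m))$.
\end{proof}

\begin{thebibliography}{BCFN22b}

\bibitem[AKO10]{AKO10}
A.~Andoni, R.~Krauthgamer, and K.~Onak.
Polylogarithmic approximation for edit distance and the asymmetric query complexity.
In \emph{FOCS}, 2010.

\bibitem[And17]{And17}
A.~Andoni.
High frequency moments via max-stability.
In \emph{ICASSP}, 2017.

\bibitem[BCFK24]{BCFK24}
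K.~Bringmann, A.~Cassis, N.~Fischer, and T.~Kociumaka.
Faster sublinear-time edit distance.
In \emph{SODA}, 2024. arXiv:2312.01759.

\bibitem[BCFN22a]{BCFN22a}
K.~Bringmann, A.~Cassis, N.~Fischer, and V.~Nakos.
Almost-optimal sublinear-time edit distance in the low distance regime.
In \emph{STOC}, 2022. arXiv:2202.08066.

\bibitem[BCFN22b]{BCFN22b}
K.~Bringmann, A.~Cassis, N.~Fischer, and V.~Nakos.
Improved sublinear-time edit distance for preprocessed strings.
In \emph{ICALP}, 2022. arXiv:2204.14137.

\bibitem[BEK+03]{BEK03}
T.~Batu, F.~Erg\"un, J.~Kilian, A.~Magen, S.~Raskhodnikova, R.~Rubinfeld, and R.~Sami.
A sublinear algorithm for weakly approximating edit distance.
In \emph{STOC}, 2003.

\bibitem[FW65]{FW65}
N.~J.~Fine and H.~S.~Wilf.
Uniqueness theorems for periodic functions.
\emph{Proc. Amer. Math. Soc.}, 16(1):109--114, 1965.

\bibitem[GKKS22]{GKKS22}
E.~Goldenberg, T.~Kociumaka, R.~Krauthgamer, and B.~Saha.
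Gap edit distance via non-adaptive queries: Simple and optimal.
In \emph{FOCS}, 2022.

\bibitem[GKS19]{GKS19}
E.~Goldenberg, R.~Krauthgamer, and B.~Saha.
Sublinear algorithms for gap edit distance.
In \emph{FOCS}, 2019.

\bibitem[KMP77]{KMP77}
D.~E.~Knuth, J.~H.~Morris Jr., and V.~R.~Pratt.
Fast pattern matching in strings.
\emph{SIAM J. Comput.}, 6(2):323--350, 1977.

\bibitem[KMS23]{KMS23}
T.~Kociumaka, A.~Mukherjee, and B.~Saha.
Approximating edit distance in the fully dynamic model.
In \emph{FOCS}, 2023. arXiv:2307.07175.

\bibitem[KS20]{KS20}
T.~Kociumaka and B.~Saha.
Sublinear-time algorithms for computing \& embedding gap edit distance.
In \emph{FOCS}, 2020.

\bibitem[LV88]{LV88}
G.~M.~Landau and U.~Vishkin.
Fast string matching with $k$ differences.
\emph{J. Comput. Syst. Sci.}, 37(1):63--78, 1988.

\end{thebibliography}
\end{document}
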